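\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Id}{Id}

\title{Determination of all lower semicontinuous convex functions by slopes and Crandall-Pazy directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Daniilidis, Salas and Tapia-Garc\'ia showed that two $\mathcal C^{1,1}_{\rm loc}$ convex functions on a Hilbert space with the same slope and the same Crandall-Pazy direction differ by a constant. They conjectured that smoothness is not needed. We prove the conjecture in an exact form: the difference of two lower semicontinuous convex functions with the same slope is Lipschitz, and its Lipschitz constant equals the distance between their Crandall-Pazy directions. With a suitable definition of this direction, one of the two functions may be continuous instead of convex. We also give a formula that recovers a convex function from its slope and direction. Finally, we extend the identity to complete metric spaces, in a form that covers all lower semicontinuous convex functions on Hadamard spaces.
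\end{abstract}

\tableofcontents

\section{Introduction}

Boulmezaoud, Cieutat and Daniilidis \cite{BCD} found that the length of the gradient can identify a convex function. If $f,g$ are $\mathcal C^2$ convex functions on a Hilbert space $\HH$, both bounded from below, and $\|\nabla f\|=\|\nabla g\|$, then $f-g$ is constant. For a nonsmooth function, the role of $\|\nabla f\|$ is played by the slope of De Giorgi, Marino and Tosques \cite{DMT},
\[
s_f(x)=\limsup_{y\to x}\frac{\max\{f(x)-f(y),0\}}{d(x,y)},
\]
with $s_f=+\infty$ outside $\dom f$. P\'erez-Aros, Salas and Vilches \cite{PSV} proved that
\begin{equation}\label{eq:bounded}
s_f=s_g\quad\implies\quad f=g+\text{cst}
\end{equation}
for lower semicontinuous convex functions bounded from below. Their argument uses that $f-g$ is monotone along the subgradient curves of either function, and compares $f$ and $g$ with their infima at the far end of these curves. Thibault and Zagrodny \cite{TZ} obtained \eqref{eq:bounded} in Banach spaces. Nonconvex versions, in which the values at critical points and along asymptotically critical sequences are prescribed, appear in \cite{DS,DLS}. Stability is studied in \cite{DD}, and a convexity criterion in terms of the slope is given in \cite{BDL}. All these works concern functions bounded from below.

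Without a lower bound \eqref{eq:bounded} fails, as two distinct linear forms of equal norm show. Daniilidis, Salas and Tapia-Garc\'ia \cite{DST} proposed to prescribe, in addition to the slope, the \emph{Crandall-Pazy direction} $p_f$. This is the point of the closed convex set $\overline{\partial f(\HH)}$ nearest to the origin, and $-p_f$ is the limiting velocity of every subgradient curve. They conjectured that
\begin{equation}\label{eq:conj}
s_f=s_g\ \text{ and }\ p_f=p_g\quad\implies\quad f=g+\text{cst}
\end{equation}
for all proper lower semicontinuous convex functions. They proved \eqref{eq:conj} for functions of class $\mathcal C^{1,1}_{\rm loc}$, using generalized Hessians \cite[Theorem~3.1]{DST}, and also when $p_f\in\partial f(\HH)$ \cite[Proposition~4.1]{DST}. To our knowledge these are the best results to date for functions unbounded from below.

Our main result (Theorem~\ref{thm:main}) contains \eqref{eq:conj} and also describes what happens when the directions differ. For all proper lower semicontinuous convex functions,
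\begin{equation}\label{eq:iso}
s_f=s_g\quad\implies\quad \dom f=\dom g\ \text{ and }\ \Lip(f-g)=\|p_f-p_g\|,
\end{equation}
where $\Lip$ is the least Lipschitz constant on the common domain. In other words, the convex solutions of an eikonal equation $s_u=\ell$, taken modulo constants, embed isometrically into the sphere of radius $\inf\ell$.

Moreover, only one of the two functions has to be convex. For instance, if $f$ is convex and $g$ is any continuous function, then
\[
s_g=s_f\ \text{ and }\ g(x)\ge\langle p_f,x\rangle-o(\|x\|)\quad\implies\quad f=g+\text{cst}
\]
(see Corollary~\ref{cor:liouville} for the precise statement). The determination is also constructive: Theorem~\ref{thm:formula} expresses $f(x)-f(y)$ in terms of $s_f$ and $p_f$, with an error bound.

Finally, \eqref{eq:iso} does not depend on the linear structure. Once $\|p_f-p_g\|$ is read as the speed at which the two flows separate, it holds in any complete metric space for functions whose gradient flows satisfy the evolution variational inequality (Theorem~\ref{thm:metric}). This covers all lower semicontinuous convex functions on Hadamard spaces, as well as the entropy on the Wasserstein space.

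\subsection{Preliminaries}

Throughout, $\HH$ is a real Hilbert space, and the letters $f,g$ denote \emph{proper lower semicontinuous} functions with values in $\R\cup\{+\infty\}$. A \emph{path} is an element of $W^{1,2}([0,\tau];\HH)$ for some $\tau$, and $\|\cdot\|_2$ is the norm of $L^2([0,\tau];\HH)$. For convex $f$, we write $\partial^\circ f(x)$ for the least-norm element of $\partial f(x)$. We use the following facts about convex $f$, for which see \cite[Chapters~II and~III]{Brezis}.

\begin{itemize}
\item[(F1)] The slope $s_f$ is lower semicontinuous. It is finite exactly on $\dom\partial f$, where it equals $\|\partial^\circ f\|$. In particular, $f$ is $M$-Lipschitz on $\{s_f\le M\}$ and $\inf s_f=\|p_f\|$.

\item[(F2)] The resolvents $J_\lambda=(\Id+\lambda\partial f)^{-1}$, $\lambda>0$, are nonexpansive, and
\[
s_f(J_\lambda x)\le\lambda^{-1}\|x-J_\lambda x\|\le s_f(x).
\]
Put $J_0=\Id$ and let $s_f(x)<+\infty$. By the resolvent identity, $\lambda\mapsto J_\lambda x$ is $s_f(x)$-Lipschitz on $[0,+\infty)$. Also $\lambda^{-1}(x-J_\lambda x)\to\partial^\circ f(x)$ as $\lambda\to0$, so $\partial^\circ f$ is measurable along paths.

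\item[(F3)] If $\gamma$ is a path and $\xi\in L^2$ satisfies $\xi\in\partial f(\gamma)$ a.e., then $f\circ\gamma$ is finite and absolutely continuous on $[0,\tau]$, and $(f\circ\gamma)'=\langle\xi,\dot\gamma\rangle$ a.e.

\item[(F4)] For $y\in\dom f$ and $u\in L^2([0,\tau];\HH)$ there is a unique path $\eta$ with $\eta(0)=y$ and $\dot\eta+\partial f(\eta)\ni u$ a.e. Two such solutions satisfy
\[
\|\eta_1(t)-\eta_2(t)\|\le\|y_1-y_2\|+\int_0^t\|u_1-u_2\|.
\]
For $u=0$ we get the subgradient curve $t\mapsto S_f(t)y$. Its velocity is $-\partial^\circ f$ a.e., and $s_f$ is nonincreasing along it.
\end{itemize}

The next lemma allows us to work only at points of finite slope.

\begin{lemma}\label{lem:ext}
Let $f,g$ be defined on a complete metric space $X$ and satisfy $s_f=s_g$. Then $\Omega=\{s_f<+\infty\}$ is nonempty. If $f-g$ is $L$-Lipschitz on $\Omega$, then $\dom f=\dom g$ and $f-g$ is $L$-Lipschitz on this set.
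\end{lemma}

\begin{proof}
Let $x\in\dom g$. For small $r>0$ we have $g\ge g(x)-1$ on the closed ball $\overline B(x,r)$. Ekeland's principle gives a point $x_r$ that minimizes $g+\frac2r d(\cdot,x_r)$ on this ball and satisfies $g(x_r)+\frac2r d(x,x_r)\le g(x)$. Then $d(x,x_r)\le r/2$, and therefore $x_r\in\Omega$.

Extend $(f-g)|_\Omega$ to an $L$-Lipschitz function $\psi$ on $X$. Then
\[
f(x)\le\liminf_{r\to0}f(x_r)\le g(x)+\psi(x).
\]
Thus $f\le g+\psi$ on $X$. By symmetry $g\le f-\psi$.
\end{proof}

\section{Crandall-Pazy directions without convexity}

Let $f$ be convex on $\HH$. By \cite[Propositions~2.2 and~2.3]{DST}, for every $x\in\dom f$,
\begin{equation}\label{eq:pazy}
\partial^\circ f(S_f(t)x)\to p_f,\quad\text{whence}\quad \frac{S_f(t)x}{t}\to-p_f\quad\text{and}\quad\frac{f(S_f(t)x)}{t}\to-\|p_f\|^2
\end{equation}
as $t\to+\infty$. In this section we describe $p_f$ in a way that involves neither the subdifferential nor the flow.

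\subsection{Relation with affine minorants}

For a possibly nonconvex function $g$ on $\HH$, consider the convex set
\[
C_g=\big\{q\in\HH:\ g-\langle q,\cdot\rangle+\alpha\|\cdot\|\text{ is bounded from below for every }\alpha>0\big\}.
\]
If $q\in C_g$ and $\alpha>0$, Ekeland's principle yields a point where $s_g\le\|q\|+2\alpha$. Hence $\|q\|\ge\inf s_g$ on $C_g$. Since the norm is strictly convex, equality holds for at most one $q\in C_g$.

\begin{definition}\label{def:cp}
We say that $g$ \emph{has a Crandall-Pazy direction} if some $q\in C_g$ satisfies $\|q\|=\inf s_g$. In that case we write $p_g=q$.
\end{definition}

Every function bounded from below has direction $0$. Every convex function $f$ has a direction in this sense, and it is the vector $p_f$ of the introduction. Indeed, given $\alpha>0$, choose $\xi\in\partial f(\HH)$ with $\|\xi-p_f\|\le\alpha$. For some constant $c$,
\[
f\ge\langle\xi,\cdot\rangle-c\ge\langle p_f,\cdot\rangle-\alpha\|\cdot\|-c.
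\]
So $p_f\in C_f$, and $\|p_f\|=\inf s_f$ by (F1).

\subsection{Relation with the action of paths}\label{sec:action}

Fix a convex function $f$, and put $\ell=s_f$ and $m=\inf\ell=\|p_f\|$. The \emph{action} of a path $\gamma:[0,\tau]\to\HH$ is
\[
\A(\gamma)=\frac12\int_0^\tau\big(\|\dot\gamma\|^2+\ell(\gamma)^2\big)\,dt.
\]
It depends on $f$ only through $\ell$. This functional underlies the definition of curves of maximal slope \cite{AGS} and the second-order system of \cite{BCD}, and it is studied for nonsmooth $f$ in \cite{ABB}. If $\A(\gamma)<+\infty$, then $u_\gamma:=\dot\gamma+\partial^\circ f(\gamma)$ belongs to $L^2$, and (F3) gives
\begin{equation}\label{eq:action}
\A(\gamma)=f(\gamma(0))-f(\gamma(\tau))+\tfrac12\|u_\gamma\|_2^2.
\end{equation}
For a vector $q$ with $\|q\|=m$, define the \emph{excess}
\begin{equation}\label{eq:excess}
\E_q(\gamma)=\A(\gamma)+\langle q,\gamma(\tau)-\gamma(0)\rangle=\frac12\int_0^\tau\big(\|\dot\gamma+q\|^2+\ell(\gamma)^2-m^2\big)\,dt.
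\end{equation}

\begin{lemma}\label{lem:excess}
If $\|q\|=m$ and $\A(\gamma)<+\infty$, then
\[
\|\gamma(\tau)-\gamma(0)+\tau q\|\le\sqrt{2\tau\E_q(\gamma)}\qquad\text{and}\qquad\|u_\gamma-(p_f-q)\|_2\le2\sqrt{\E_q(\gamma)}.
\]
\end{lemma}

\begin{proof}
The first bound follows from $\ell\ge m$ and the Cauchy-Schwarz inequality. Since $p_f$ is the projection of $0$ onto $\overline{\partial f(\HH)}$, we have $\langle\partial^\circ f,p_f\rangle\ge m^2$, so that $\|\partial^\circ f-p_f\|^2\le\ell^2-m^2$. Therefore
\[
\|u_\gamma-(p_f-q)\|^2\le2\|\dot\gamma+q\|^2+2\big(\ell(\gamma)^2-m^2\big)\quad\text{a.e.},
\]
and it remains to integrate.
\end{proof}

\section{Main result: Determination of lower semicontinuous convex functions}

We call $g$ \emph{slope-continuous} if its restriction to $\{s_g\le M\}$ is continuous for every $M<+\infty$. Continuous functions have this property, and by (F1) so do lower semicontinuous convex functions.

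\begin{theorem}\label{thm:main}
Let $f,g:\HH\to\R\cup\{+\infty\}$ be proper and lower semicontinuous, with $f$ convex. Assume that
\begin{enumerate}
\item[(i)] $s_f=s_g$ on $\HH$; and
\item[(ii)] $g$ is convex or, more generally, $g$ is slope-continuous and has a Crandall-Pazy direction.
\end{enumerate}
Then $\dom f=\dom g$ and
\[
\Lip(f-g)=\|p_f-p_g\|.
\]
In particular, $f$ and $g$ differ by a constant if and only if $p_f=p_g$.
\end{theorem}

Under (i), the condition $p_f\in C_g$ says exactly that $g$ has direction $p_f$. So the theorem has the following consequence.

\begin{corollary}\label{cor:liouville}
Let $f$ be convex and let $g$ be slope-continuous, with $s_f=s_g$. Then $f$ and $g$ differ by a constant if and only if $g-\langle p_f,\cdot\rangle+\alpha\|\cdot\|$ is bounded from below for every $\alpha>0$.
\end{corollary}

We first treat two convex functions, which settles \eqref{eq:conj}. The general case has an independent proof, given in Subsections~\ref{sec:formula} and~\ref{sec:general}. We keep both arguments because the first is much shorter and extends to metric spaces. Throughout, we write
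\[
\ell=s_f=s_g,\qquad\Omega=\{\ell<+\infty\},\qquad\psi=f-g\ \text{ on }\Omega.
\]

\subsection{The case of two convex functions}\label{sec:two}

As in \cite{PSV,DST}, we move one point by the flow of $g$ and another by the flow of $f$, so that the gap between their $\psi$-values grows. The difficulty is that their distance may grow too. We show that the \emph{quotient} of the gap by the distance is nondecreasing.

\begin{lemma}\label{lem:ode}
Let $G,D:[0,+\infty)\to\R$ be Lipschitz, with $D\ge0$, $G(0)>0$ and $G\le KD$ for some $K>0$. Assume that $G'\ge0$ a.e.\ and that
\begin{equation}\label{eq:key}
D'+\frac GD\le2\sqrt{G'}\qquad\text{a.e.\ on }\{D>0\}.
\end{equation}
Then $D>0$, the function $G/D$ is nondecreasing, and
\[
\lim_{t\to+\infty}\frac{G(t)}{D(t)}=\lim_{t\to+\infty}\frac{D(t)}t.
\]
\end{lemma}

\begin{proof}
We have $D\ge G(0)/K>0$. So $R=G/D$ is locally Lipschitz, with values in $(0,K]$. By \eqref{eq:key},
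\[
DR'=G'-RD'\ge G'-2R\sqrt{G'}+R^2=\big(\sqrt{G'}-R\big)^2\ge0\quad\text{a.e.}
\]
Hence $R$ is nondecreasing and has a finite limit $L$. Integrating \eqref{eq:key} and using the Cauchy-Schwarz inequality, we get
\[
D(t)-D(0)+\int_0^tR\le2\sqrt{t\,G(t)}\le2\sqrt{t\,L\,D(t)}.
\]
After division by $t$ this becomes
\[
\Big(\sqrt{D(t)/t}-\sqrt L\Big)^2\le\frac{D(0)}t+L-\frac1t\int_0^tR,
\]
and the right-hand side tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} when $g$ is convex]
If $\psi$ is constant on $\Omega$, then $f=g+\text{cst}$ by Lemma~\ref{lem:ext}. In that case $p_f=p_g$ and we are done. Otherwise, take any $x,y\in\Omega$ with $\psi(x)>\psi(y)$, and set
\[
x_t=S_g(t)x,\qquad y_t=S_f(t)y,\qquad G(t)=\psi(x_t)-\psi(y_t),\qquad D(t)=\|x_t-y_t\|.
\]
Let $M=1+\max\{\ell(x),\ell(y)\}$. Both curves are $M$-Lipschitz and stay in $\{\ell\le M\}$, where $\psi$ is $2M$-Lipschitz. Thus $G$ and $D$ are Lipschitz, and $G\le2MD$.

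Put $w=\partial^\circ f-\partial^\circ g$ on $\Omega$. By (F3) and the equality $\|\partial^\circ f\|=\|\partial^\circ g\|$, for a.e.\ $t$,
\[
G'=-\langle w(x_t),\partial^\circ g(x_t)\rangle+\langle w(y_t),\partial^\circ f(y_t)\rangle=\tfrac12\|w(x_t)\|^2+\tfrac12\|w(y_t)\|^2.
\]
Next, the subgradient inequalities for $g$ at $y_t$ and for $f$ at $x_t$ give
\begin{align*}
DD'&=\langle\partial^\circ f(y_t)-\partial^\circ g(x_t),x_t-y_t\rangle\\
&=\langle w(x_t)+w(y_t),x_t-y_t\rangle+\langle\partial^\circ g(y_t),x_t-y_t\rangle+\langle\partial^\circ f(x_t),y_t-x_t\rangle\\
&\le\big(\|w(x_t)\|+\|w(y_t)\|\big)D+g(x_t)-g(y_t)+f(y_t)-f(x_t)\\
&\le2\sqrt{G'}\,D-G.
\end{align*}
So Lemma~\ref{lem:ode} applies. By \eqref{eq:pazy}, $D(t)/t\to\|p_f-p_g\|$, and hence
\[
\frac{\psi(x)-\psi(y)}{\|x-y\|}\le\lim_{t\to+\infty}\frac{\psi(x_t)-\psi(y_t)}{\|x_t-y_t\|}=\|p_f-p_g\|.
\]
The inequality shows that $\psi$ is $\|p_f-p_g\|$-Lipschitz on $\Omega$. The limit shows that no smaller constant works. Lemma~\ref{lem:ext} completes the proof.
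\end{proof}

\subsection{A reconstruction formula}\label{sec:formula}

This subsection involves only the convex function $f$, and uses the notation of Subsection~\ref{sec:action}. The next lemma bounds the cost of changing the starting point of a path while keeping its endpoint. It is a deterministic counterpart of the coupling method used to prove Harnack inequalities for diffusions \cite{ATW,Wang}.

\begin{lemma}\label{lem:steer}
Let $\tau>0$, let $\gamma:[0,\tau]\to\HH$ be a path of finite action from $x$ to $z$, and let $y\in\dom f$. Then there is a path $\eta:[0,\tau]\to\HH$ from $y$ to $z$ such that
\[
\A(\eta)-f(y)\le\A(\gamma)-f(x)+\frac{\|u_\gamma\|_2}{\sqrt\tau}\,\|x-y\|+\frac{\|x-y\|^2}{2\tau}.
\]
\end{lemma}

\begin{proof}
Consider on $[0,\tau)$ the problem
\[
\dot\eta+\partial f(\eta)\ni u_\gamma+v,\qquad v(t)=\frac{\gamma(t)-\eta(t)}{\tau-t},\qquad\eta(0)=y.
\]
On each interval $[0,\tau']$ with $\tau'<\tau$, the term $v$ is a Lipschitz function of $\eta$. By (F4), Picard iteration gives a unique solution there, and hence a solution on $[0,\tau)$. Since $\dot\gamma+\partial f(\gamma)\ni u_\gamma$, the monotonicity of $\partial f$ yields
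\[
\frac{d}{dt}\|\gamma-\eta\|^2\le-\frac{2\|\gamma-\eta\|^2}{\tau-t}.
\]
This says that $\|v\|^2$ is nonincreasing, so $\|v\|\le\|x-y\|/\tau$. In particular $\eta(t)\to z$ as $t\to\tau$. Moreover $u_\gamma+v\in L^2$, so by (F4) $\eta$ extends to a path on $[0,\tau]$.

Let $\xi=u_\gamma+v-\dot\eta\in\partial f(\eta)$. By (F3),
\[
\A(\eta)\le\tfrac12\|\dot\eta\|_2^2+\tfrac12\|\xi\|_2^2=f(y)-f(z)+\tfrac12\|u_\gamma+v\|_2^2.
\]
Now subtract \eqref{eq:action} and use $\|v\|_2\le\|x-y\|/\sqrt\tau$.
\end{proof}

\begin{theorem}\label{thm:formula}
Let $f:\HH\to\R\cup\{+\infty\}$ be proper, lower semicontinuous and convex. For $\tau>0$ set
\[
U_\tau(x)=\inf_{\gamma(0)=x}\ \frac12\int_0^\tau\big(\|\dot\gamma+p_f\|^2+s_f(\gamma)^2-\|p_f\|^2\big)\,dt,
\]
the infimum being taken over paths on $[0,\tau]$. Then $\dom f=\{U_\tau<+\infty\}$, and for all $x,y\in\dom f$,
\[
f(x)-f(y)=\langle p_f,x-y\rangle+\lim_{\tau\to+\infty}\big(U_\tau(x)-U_\tau(y)\big).
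\]
The error at time $\tau$ is at most
\begin{equation}\label{eq:error}
2\|x-y\|\sqrt{\frac{\max\{U_\tau(x),U_\tau(y)\}}{\tau}}+\frac{\|x-y\|^2}{2\tau}.
\end{equation}
\end{theorem}

\begin{proof}
Write $p=p_f$, so that $U_\tau(x)$ is the infimum of $\E_p$ over paths starting at $x$. If it is finite, then $x\in\dom f$ by (F3). Conversely, let $x\in\dom f$. Testing with the subgradient curve shows that $U_\tau(x)$ is finite and, by \eqref{eq:pazy}, that $U_\tau(x)/\tau\to0$. So \eqref{eq:error} tends to $0$, and it suffices to prove the error bound.

Let $\gamma$ be a path of finite action starting at $x$, and let $\eta$ be given by Lemma~\ref{lem:steer}. Lemma~\ref{lem:excess} with $q=p$ gives $\|u_\gamma\|_2\le2\sqrt{\E_p(\gamma)}$. Since $\gamma$ and $\eta$ have the same endpoint, \eqref{eq:excess} yields
\begin{align*}
U_\tau(y)\le\E_p(\eta)\le{}&\E_p(\gamma)+f(y)-f(x)+\langle p,x-y\rangle\\
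&+2\|x-y\|\sqrt{\frac{\E_p(\gamma)}\tau}+\frac{\|x-y\|^2}{2\tau}.
\end{align*}
Take the infimum over $\gamma$, and then exchange $x$ and $y$.
\end{proof}

\subsection{The case of one convex function}\label{sec:general}

Assume now the hypotheses of Theorem~\ref{thm:main} in their general form. Since $g$ need not have a gradient flow, we use two lemmas instead. The first says that $g$ decreases along a path by at most the action. The second says that this bound is almost attained on arbitrarily long time intervals.

Under continuity assumptions on the function and its slope, statements of this kind are proved in \cite{BDL} by Dini derivatives and Zorn's lemma, and we follow that scheme. Here $\ell$ may be discontinuous and infinite. We deal with this by composing paths with resolvents, a device also used in \cite{ABB}. For $\lambda>0$, put $\ell_\lambda(x)=\|x-J_\lambda x\|/\lambda$, where $J_\lambda$ is the resolvent of $f$. By (F2), $\ell_\lambda$ is finite and continuous, and
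\begin{equation}\label{eq:sandwich}
\ell\circ J_\lambda\le\ell_\lambda\le\ell.
\end{equation}

\begin{lemma}\label{lem:upper}
If $\eta$ is a path from $y\in\Omega$ to $z\in\Omega$, then $g(y)-g(z)\le\A(\eta)$.
\end{lemma}

\begin{proof}
Fix $\lambda>0$. By \eqref{eq:sandwich}, the path $J_\lambda\circ\eta$ has action at most $\A(\eta)$ and lies in $\{\ell\le M\}$, where $M=\max\ell_\lambda\circ\eta$. Let $\sigma:[0,\Lambda]\to\HH$ be its arc-length parametrization, and let $\varphi=g\circ\sigma$.

The function $\varphi$ is continuous because $g$ is slope-continuous. Its lower right Dini derivative at each $r\in[0,\Lambda)$ is at least $-\ell(\sigma(r))\ge-M$. Therefore $r\mapsto\varphi(r)+Mr$ is nondecreasing, and
\[
g(J_\lambda y)-g(J_\lambda z)\le-\int_0^\Lambda\varphi'\le\int_0^\Lambda\ell(\sigma)\le\A(J_\lambda\circ\eta)\le\A(\eta).
\]
As $\lambda\to0$, the points $J_\lambda y$ and $J_\lambda z$ converge to $y$ and $z$ with bounded slopes. So we may pass to the limit.
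\end{proof}

\begin{lemma}\label{lem:descent}
Let $x\in\Omega$ and $T,\varepsilon>0$. There are $\tau\ge T$ and a path $\gamma:[0,\tau]\to\HH$ from $x$ to a point $z\in\Omega$ such that $\A(\gamma)\le g(x)-g(z)+3\varepsilon$.
\end{lemma}

\begin{proof}
Fix $M>\max\{\ell(x),2\|p_g\|\}$ and put $\lambda=\varepsilon/M^2$. Since $p_g\in C_g$, there is a constant $c$ with $g\ge-\frac M2\|\cdot-x\|-c$. Define
\[
k(t,z)=\begin{cases}\ell_\lambda(z)&\text{if }t<T,\\ \max\{\ell_\lambda(z),M\}&\text{if }t\ge T.\end{cases}
\]
Call a path $\nu:[0,\theta]\to\HH$, with $\theta\ge0$ and $\nu(0)=x$, \emph{admissible} if
\begin{equation}\label{eq:adm}
\frac12\int_0^\theta\big(\|\dot\nu\|^2+k(t,\nu(t))^2\big)\,dt+g(\nu(\theta))\le g(x)+\varepsilon(1-e^{-\theta}).
\end{equation}
The path with $\theta=0$ is admissible. Since $\frac M2\|\dot\nu\|\le\frac14\|\dot\nu\|^2+\frac14M^2$, every admissible path satisfies
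\[
\tfrac14\|\dot\nu\|_2^2+\tfrac14M^2\theta\le g(x)+\varepsilon+c+\tfrac12M^2T.
\]
Order the admissible paths by extension. By this bound, the union of a chain is defined on a bounded interval and has a square-integrable derivative. It thus extends to the closed interval, and the extension is admissible because $g$ is lower semicontinuous. Zorn's lemma gives a maximal admissible path $\nu:[0,\theta]\to\HH$. Put $z=\nu(\theta)$ and $\kappa=k(\theta,z)$.

We claim that $\ell(z)<\kappa$. Suppose instead that $s_g(z)\ge\kappa$. If $\kappa>0$, choose $z_n\to z$ with $z_n\ne z$ and
\[
g(z)-g(z_n)\ge(\kappa-1/n)\|z-z_n\|,
\]
and set $h_n=\|z-z_n\|/\kappa$. If $\kappa=0$, set $z_n=z$ and $h_n=1/n$. Prolong $\nu$ by running from $z$ to $z_n$ along the segment, at speed $\kappa$, during time $h_n$. We have $k(t,z')\to\kappa$ as $t\downarrow\theta$ and $z'\to z$. So the integral term of \eqref{eq:adm} increases by $\kappa^2h_n+o(h_n)$, while $g$ decreases by at least $\kappa^2h_n-o(h_n)$. The right-hand side increases by $\varepsilon e^{-\theta}h_n+o(h_n)$. For large $n$ the longer path is therefore admissible, which contradicts maximality.

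Since $\ell_\lambda\le\ell$, the claim forces $\theta\ge T$ and $\ell(z)<M$. Let $\gamma$ be the concatenation of the three paths
\[
[0,\lambda]\ni r\mapsto J_rx,\qquad J_\lambda\circ\nu,\qquad[0,\lambda]\ni r\mapsto J_{\lambda-r}z.
\]
On the first and the third, both the speed and $\ell$ are at most $M$ by (F2). Each of them thus has action at most $\lambda M^2=\varepsilon$. By \eqref{eq:sandwich} and \eqref{eq:adm}, the second has action at most $g(x)-g(z)+\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $p=p_f$, $q=p_g$ and $\delta=\|p-q\|$. By (i), $\|p\|=\|q\|=m$. Fix $x\in\Omega$. Lemma~\ref{lem:descent} gives paths $\gamma_n:[0,\tau_n]\to\HH$ from $x$ to $z_n\in\Omega$, with $\tau_n\to+\infty$ and
\begin{equation}\label{eq:almost}
\A(\gamma_n)\le g(x)-g(z_n)+1/n.
\end{equation}

\emph{Step 1: behavior of $\gamma_n$.} Let $E_n=\E_q(\gamma_n)$ and $\alpha\in(0,1]$. Since $q\in C_g$, there is a constant $c_\alpha$, independent of $n$, such that
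\[
E_n\le g(x)+1-g(z_n)+\langle q,z_n-x\rangle\le c_\alpha+\alpha\|z_n-x\|.
\]
By Lemma~\ref{lem:excess},
\[
\|z_n-x\|\le m\tau_n+\sqrt{2\tau_nE_n}\le(m+1)\tau_n+E_n/2.
\]
Hence $E_n/2\le c_\alpha+\alpha(m+1)\tau_n$. As $\alpha$ is arbitrary, $E_n/\tau_n\to0$. Applying Lemma~\ref{lem:excess} again, we obtain
\begin{equation}\label{eq:limits}
\frac{z_n}{\tau_n}\to-q\qquad\text{and}\qquad\frac{\|u_{\gamma_n}\|_2}{\sqrt{\tau_n}}\to\delta.
\end{equation}

\emph{Step 2: the upper bound.} Let $y\in\Omega$, and let $\eta_n$ be the path from $y$ to $z_n$ that Lemma~\ref{lem:steer} associates with $\gamma_n$. Lemma~\ref{lem:upper}, \eqref{eq:limits} and \eqref{eq:almost} give, in turn,
\begin{align*}
g(y)-g(z_n)\le\A(\eta_n)&\le f(y)-f(x)+\A(\gamma_n)+\delta\|x-y\|+o(1)\\
&\le f(y)-f(x)+g(x)-g(z_n)+\delta\|x-y\|+o(1).
\end{align*}
The terms $g(z_n)$ cancel, and we get $\psi(x)-\psi(y)\le\delta\|x-y\|$. Since $x,y\in\Omega$ are arbitrary, Lemma~\ref{lem:ext} shows that $\dom f=\dom g$ and $\Lip(f-g)\le\delta$.

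\emph{Step 3: the lower bound.} By \eqref{eq:action}, \eqref{eq:almost} and \eqref{eq:limits},
\[
\psi(z_n)\ge\psi(x)+\tfrac12\|u_{\gamma_n}\|_2^2-1/n=\tfrac12\delta^2\tau_n+o(\tau_n).
\]
Let $y_n=S_f(\tau_n)x$. By \eqref{eq:pazy}, $y_n/\tau_n\to-p$ and $f(y_n)/\tau_n\to-m^2$. As $q\in C_g$, it follows that $\liminf_n g(y_n)/\tau_n\ge-\langle p,q\rangle$. Therefore
\[
\psi(y_n)\le\big(\langle p,q\rangle-m^2\big)\tau_n+o(\tau_n)=-\tfrac12\delta^2\tau_n+o(\tau_n).
\]
Since $\|z_n-y_n\|/\tau_n\to\delta$, we conclude that $\delta^2\le\delta\,\Lip(f-g)$. Hence $\Lip(f-g)\ge\delta$.
\end{proof}

\begin{remark}
Neither part of (ii) can be omitted. On $\R$, let $f(t)=t$, and let $g(t)=t$ for $t\le0$ and $g(t)=t+1$ for $t>0$. Then $g$ is lower semicontinuous, $s_f=s_g\equiv1$ and $p_f=p_g=1$, but $f-g$ is not constant. On the other hand, the smooth functions $t^2$ and $-t^2$ have the same slope, and their difference is not Lipschitz.
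\end{remark}

\begin{remark}
When $p_f\ne p_g$, the difference $f-g$ need not be affine. For a unit vector $q\in\R^2$ with nonnegative coordinates, let
\[
f_q(x_1,x_2)=\int_0^{x_1}\sqrt{q_1^2+e^r}\,dr+\int_0^{x_2}\sqrt{q_2^2+e^r}\,dr.
\]
Each $f_q$ is convex, has direction $q$, and solves $s_u^2=1+e^{x_1}+e^{x_2}$. No two of these functions differ by an affine function. Up to constants, they are all the convex solutions of this equation. Indeed, for any convex solution $f$ we have $\|p_f\|=1$, and $e^{x_1}+e^{x_2}\to0$ along subgradient curves. By \eqref{eq:pazy}, $p_f$ has nonnegative coordinates, and Theorem~\ref{thm:main} applies.
\end{remark}

\section{The case of gradient flows in a metric space}

Let $(X,d)$ be a complete metric space; slopes are taken to be $0$ at isolated points of the domain. We say that $f$ \emph{generates an EVI flow} if every $x\in\overline{\dom f}$ is the starting point of a continuous curve $t\mapsto S_f(t)x$ which lies in $\dom f$ for $t>0$ and satisfies the evolution variational inequality
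\[
\frac12\frac{d^+}{dt}\,d(S_f(t)x,z)^2\le f(z)-f(S_f(t)x)\qquad\text{for all }t>0,\ z\in\dom f.
\]
Here $d^+/dt$ is the upper right derivative. Subgradient flows of convex functions on $\HH$ are the basic example.

\begin{theorem}\label{thm:metric}
Let $f,g:X\to\R\cup\{+\infty\}$ be proper lower semicontinuous functions that generate EVI flows, and assume that $s_f=s_g$. Then $\dom f=\dom g$, and for all $x,y$ in this set,
\begin{equation}\label{eq:metric}
\Lip(f-g)=\lim_{t\to+\infty}\frac{d(S_g(t)x,S_f(t)y)}{t}\le2\inf s_f.
\end{equation}
\end{theorem}

The existence of the limit is part of the statement. We need the following properties of EVI flows \cite[Theorem~3.5]{MS}. The curves are unique and form a nonexpansive semigroup. If $s_f(x)<+\infty$, then the curve $t\mapsto S_f(t)x$ is $s_f(x)$-Lipschitz, $s_f$ is nonincreasing along it, and
\begin{equation}\label{eq:energy}
f(S_f(t)x)=f(x)-\int_0^ts_f(S_f(r)x)^2\,dr.
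\end{equation}
Integrating the variational inequality, we deduce that for such $x$, all $z\in\dom f$ and all $r>0$,
\begin{equation}\label{eq:evi}
\tfrac12d(S_f(r)x,z)^2\le\tfrac12d(x,z)^2+r\big(f(z)-f(x)\big)+\tfrac12r^2s_f(x)^2.
\end{equation}
Dividing by $r$ and letting $r\to0$ gives $f(x)-f(z)\le s_f(x)\,d(x,z)$. So $f$ is again $M$-Lipschitz on $\{s_f\le M\}$.

\begin{proof}[Proof of Theorem~\ref{thm:metric}]
Define $\ell$, $\Omega$ and $\psi$ as before. Since the flows are nonexpansive, neither the existence nor the value of the limit in \eqref{eq:metric} depends on $x$ and $y$. Taking $x=y\in\Omega$ shows that the limit, if it exists, is at most $2\ell(x)$. This gives the last inequality in \eqref{eq:metric}.

If $\psi$ is constant on $\Omega$, then $f=g+\text{cst}$ by Lemma~\ref{lem:ext}. The two flows then coincide and the limit is $0$. Otherwise, take any $x,y\in\Omega$ with $\psi(x)>\psi(y)$. Define $x_t$, $y_t$, $G$ and $M$ as in Subsection~\ref{sec:two}, and let $D(t)=d(x_t,y_t)$. As there, $G$ and $D$ are Lipschitz and $G\le2MD$.

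We check the other hypotheses of Lemma~\ref{lem:ode}. For a.e.\ $t$, the derivatives
\[
D'(t),\qquad a=\frac d{dt}\psi(x_t),\qquad b=-\frac d{dt}\psi(y_t)
\]
exist, and by \eqref{eq:energy} we have $\frac d{dt}g(x_t)=-\ell(x_t)^2$ and $\frac d{dt}f(y_t)=-\ell(y_t)^2$. Fix such a $t$, and exchange the two flows for a short time $r$:
\[
\hat x_r=S_f(r)x_t,\qquad\hat y_r=S_g(r)y_t.
\]
Apply \eqref{eq:evi} to $f$ at $x_t$, with $z=x_{t+r}$. Since $d(x_t,x_{t+r})\le r\ell(x_t)$ and $\frac d{dt}f(x_t)=a-\ell(x_t)^2$, we get
\[
\tfrac12d(\hat x_r,x_{t+r})^2\le r^2\ell(x_t)^2+r\big(f(x_{t+r})-f(x_t)\big)=ar^2+o(r^2).
\]
In the same way, \eqref{eq:evi} for $g$ at $y_t$ gives
\[
\tfrac12d(\hat y_r,y_{t+r})^2\le br^2+o(r^2).
\]
In particular $a,b\ge0$, and so $G'(t)=a+b\ge0$.

Next apply \eqref{eq:evi} to $f$ at $x_t$ with $z=\hat y_r$, and then to $g$ at $y_t$ with $z=x_t$. Since $\ell(\hat y_r)\le M$, we have $f(\hat y_r)=f(y_t)+O(r)$. Hence
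\begin{align*}
\tfrac12d(\hat x_r,\hat y_r)^2&\le\tfrac12d(x_t,\hat y_r)^2+r\big(f(y_t)-f(x_t)\big)+O(r^2)\\
&\le\tfrac12D(t)^2+r\big(g(x_t)-g(y_t)+f(y_t)-f(x_t)\big)+O(r^2)\\
&=\tfrac12D(t)^2-rG(t)+O(r^2).
\end{align*}
If $D(t)>0$, these three estimates and the triangle inequality yield
\[
D(t+r)\le D(t)-r\,\frac{G(t)}{D(t)}+r\big(\sqrt{2a}+\sqrt{2b}\big)+o(r).
\]
As $\sqrt{2a}+\sqrt{2b}\le2\sqrt{a+b}$, this proves \eqref{eq:key}. Lemma~\ref{lem:ode} now gives
\[
\frac{\psi(x)-\psi(y)}{d(x,y)}\le\lim_{t\to+\infty}\frac{\psi(x_t)-\psi(y_t)}{d(x_t,y_t)}=\lim_{t\to+\infty}\frac{d(x_t,y_t)}t.
\]
The last limit does not depend on $x$ and $y$, so it is the least Lipschitz constant of $\psi$ on $\Omega$. We conclude by Lemma~\ref{lem:ext}.
\end{proof}

Now let $X$ be a Hadamard space, that is, a complete $\mathrm{CAT}(0)$ space. Every geodesically convex $f$ generates an EVI flow \cite{Mayer,Bacak}. Put $m=\inf s_f$. At every point $x$ of finite slope, \eqref{eq:energy} gives
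\[
m^2t\le f(x)-f(S_f(t)x)\le s_f(x)\,d(x,S_f(t)x),\qquad\text{while}\quad d(x,S_f(t)x)\le s_f(x)\,t.
\]
The escape rate $\lim_t d(x,S_f(t)x)/t$ exists by subadditivity and does not depend on $x$. So it equals $m$.

If $m>0$, the theorem of Karlsson and Margulis \cite{KM}, applied to the nonexpansive map $S_f(1)$, provides a unit-speed geodesic ray $c_f$ from $x$ with $d(S_f(t)x,c_f(mt))=o(t)$. Its endpoint $\xi_f$ in the boundary at infinity does not depend on $x$, and plays the role of the Crandall-Pazy direction (see also \cite{CL,HS}). For two unit-speed rays $c,c'$ with a common origin and endpoints $\xi,\xi'$, one has
\[
\lim_{t\to+\infty}\frac{d(c(t),c'(t))}t=2\sin\frac{\angle(\xi,\xi')}2,
\]
where $\angle$ is the angular metric on the boundary \cite[Proposition~II.9.8]{BH}. Theorem~\ref{thm:metric} therefore takes the following form.

\begin{corollary}
Let $f,g$ be proper lower semicontinuous convex functions on a Hadamard space with $s_f=s_g$, and let $m=\inf s_f$. If $m=0$, then $f$ and $g$ differ by a constant. If $m>0$, then $\dom f=\dom g$ and
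\[
\Lip(f-g)=2m\sin\frac{\angle(\xi_f,\xi_g)}2,
\]
so that $f$ and $g$ differ by a constant if and only if $\xi_f=\xi_g$.
\end{corollary}

\begin{remark}
On the Wasserstein space $\mathcal P_2(\R^n)$, the Boltzmann entropy is unbounded from below. It generates an EVI flow, and its squared slope is the Fisher information \cite[Chapters~10 and~11]{AGS}. Gaussians of large variance show that the infimum of this slope is $0$. By Theorem~\ref{thm:metric}, the entropy is, up to a constant, the only functional generating an EVI flow whose squared slope is the Fisher information.
\end{remark}

\noindent\textbf{Open problems:} Theorem~\ref{thm:main} identifies the convex solutions of $s_u=\ell$, modulo constants, with a subset of a sphere. We do not know which subsets occur. We also do not know whether the convexity of $g$ can be dropped in Hadamard spaces, with Busemann functions replacing the linear forms in Definition~\ref{def:cp}.

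\begin{thebibliography}{99}
\small
\bibitem{ABB} L.~Ambrosio, A.~Baradat and Y.~Brenier, $\Gamma$-convergence for a class of action functionals induced by gradients of convex functions, arXiv:2101.07545 (2021).
\bibitem{AGS} L.~Ambrosio, N.~Gigli and G.~Savar\'e, \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, 2nd ed., Birkh\"auser, 2008.
\bibitem{ATW} M.~Arnaudon, A.~Thalmaier and F.-Y.~Wang, Harnack inequality and heat kernel estimates on manifolds with curvature unbounded below, \emph{Bull. Sci. Math.} 130 (2006).
\bibitem{Bacak} M.~Ba\v c\'ak, \emph{Convex Analysis and Optimization in Hadamard Spaces}, De Gruyter, 2014.
\bibitem{BCD} T.~Z.~Boulmezaoud, P.~Cieutat and A.~Daniilidis, Gradient flows, second-order gradient systems and convexity, \emph{SIAM J. Optim.} 28 (2018).
\bibitem{BDL} T.~Z.~Boulmezaoud, A.~Daniilidis and T.~M.~L\^e, A convexity criterion via the De Giorgi slope, arXiv:2606.01154 (2026).
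\bibitem{Brezis} H.~Br\'ezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.
\bibitem{BH} M.~R.~Bridson and A.~Haefliger, \emph{Metric Spaces of Non-Positive Curvature}, Springer, 1999.
\bibitem{CL} P.-E.~Caprace and A.~Lytchak, At infinity of finite-dimensional CAT(0) spaces, \emph{Math. Ann.} 346 (2010).
\bibitem{DD} A.~Daniilidis and D.~Drusvyatskiy, The slope robustly determines convex functions, \emph{Proc. Amer. Math. Soc.} 151 (2023).
\bibitem{DLS} A.~Daniilidis, T.~M.~L\^e and D.~Salas, Metric compatibility and determination in complete metric spaces, \emph{Math. Z.} 308 (2024).
\bibitem{DS} A.~Daniilidis and D.~Salas, A determination theorem in terms of the metric slope, \emph{Proc. Amer. Math. Soc.} 150 (2022).
\bibitem{DST} A.~Daniilidis, D.~Salas and S.~Tapia-Garc\'ia, Determination of (unbounded) convex functions via Crandall-Pazy directions, arXiv:2504.07259 (2025).
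\bibitem{DMT} E.~De Giorgi, A.~Marino and M.~Tosques, Problems of evolution in metric spaces and maximal decreasing curve, \emph{Atti Accad. Naz. Lincei Rend. Cl. Sci. Fis. Mat. Natur.} 68 (1980).
\bibitem{HS} H.~Hirai and K.~Sakabe, Gradient descent for unbounded convex functions on Hadamard manifolds and its applications to scaling problems, arXiv:2404.09746 (2024).
\bibitem{KM} A.~Karlsson and G.~A.~Margulis, A multiplicative ergodic theorem and nonpositively curved spaces, \emph{Comm. Math. Phys.} 208 (1999).
\bibitem{Mayer} U.~F.~Mayer, Gradient flows on nonpositively curved metric spaces and harmonic maps, \emph{Comm. Anal. Geom.} 6 (1998).
\bibitem{MS} M.~Muratori and G.~Savar\'e, Gradient flows and Evolution Variational Inequalities in metric spaces. I: Structural properties, \emph{J. Funct. Anal.} 278 (2020).
\bibitem{PSV} P.~P\'erez-Aros, D.~Salas and E.~Vilches, Determination of convex functions via subgradients of minimal norm, \emph{Math. Program.} 190 (2021).
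\bibitem{TZ} L.~Thibault and D.~Zagrodny, Determining functions by slopes, \emph{Commun. Contemp. Math.} 25 (2023).
\bibitem{Wang} F.-Y.~Wang, Harnack inequality for SDE with multiplicative noise and extension to Neumann semigroup on nonconvex manifolds, \emph{Ann. Probab.} 39 (2011).
\end{thebibliography}

\end{document}
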